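\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dm}{\,\mathrm dm}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bu}{\mathbf u}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\title{Nonuniqueness of finite-energy solutions to the two-dimensional
compressible Navier--Stokes system with Vaigant--Kazhikhov viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
With constant shear viscosity and bulk viscosity $\rho^\beta$, $\beta>1$,
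the two-dimensional barotropic Navier--Stokes system is globally well posed
for large regular data. It is shown here that uniqueness fails in the energy
class, without external force, for every $\beta>0$ and every adiabatic
exponent $\gamma>1$. In a disc, with Navier slip or no-slip boundary
conditions, there are radial finite-energy data that have a continuum of weak
solutions, all satisfying the energy equality. One of these solutions has no
vacuum, and each of the others opens a vacuum disc at the centre. The initial
density is bounded below and grows like $|\log|y||^p$ at the centre. For
$\beta>1$ every $p>1$ is admissible, and no such cavity can open when $p\le1$.
\end{abstract}

\section{Introduction and main result}

Let $\Om=B_R\subset\mathbb R^2$ be a disc, with points denoted by $y$. This
paper concerns the unforced system
\begin{equation}\label{eq:system}
\begin{cases}
 \rho_t+\diver(\rho\bu)=0,\\
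 (\rho\bu)_t+\diver(\rho\bu\otimes\bu)+\nabla P
   =\mu\Delta\bu+\nabla\bigl((\mu+\lambda)\diver\bu\bigr),
\end{cases}
\end{equation}
where $P=a\rho^\gamma$, $\lambda=\rho^\beta$, $a,\mu,\beta>0$ and $\gamma>1$.
Put $\nu=2\mu+\lambda$, and let $\mathbb D\bu$ be the symmetric part of
$\nabla\bu$. We impose the Navier law with any friction coefficient $f\ge0$,
\begin{equation}\label{eq:navier}
 \bu\cdot n=0,\qquad 2\mu(\mathbb D\bu)n\cdot\tau+f\,\bu\cdot\tau=0
 \quad\hbox{on }\partial\Om,
\end{equation}
and prescribe $(\rho,\rho\bu)=(\rho_0,\rho_0\bu_0)$ at $t=0$. The velocities
constructed below vanish on $\partial\Om$, so they also solve the no-slip
problem.

A \emph{finite-energy weak solution} has $\rho\ge0$ and $\bu\in L^2(0,T;H^1)$
with $\bu\cdot n=0$. It solves the continuity equation in the renormalized
sense, and it solves the momentum equation with \eqref{eq:navier} against all
smooth test fields tangent to $\partial\Om$. With
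$E=\int_\Om\bigl(\frac12\rho|\bu|^2+\frac P{\gamma-1}\bigr)\dy$, it also
satisfies
\begin{equation}\label{eq:energy}
 E(t)+\int_0^t\!\!\int_\Om\bigl(2\mu|\mathbb D\bu|^2+\lambda(\diver\bu)^2\bigr)
   +\int_0^t\!\!\int_{\partial\Om}f|\bu|^2\le E(0).
\end{equation}

Radial flows $\bu=u\,y/|y|$ are described in the mass coordinate. The scaling
$(\rho,k\bu)(ky,k^2t)$ changes only $a$, $R$ and $f$, so we take the total mass
to be $2\pi$. For $0<m\le1$, let $x(m,t)$ be the radius of the disc carrying
mass $2\pi m$, and let $r(t)=x(0+,t)$. Set
\[
 V=\frac1\rho,\qquad \xi=\frac ux,\qquad D=\diver\bu,\qquad F=\nu D-P .
\]
Then \eqref{eq:system} reads
\begin{equation}\label{eq:lagrange}
 x^2=r^2+2\int_0^mV,\qquad x_t=u,\qquad V_t=VD=(xu)_m,\qquad u_t=xF_m .
\end{equation}
If $r>0$, the disc $B_r$ is a vacuum, and there $\bu=\dot r\,y/r$ and
$F=4\mu\dot r/r$. Continuity of $F$ and the wall condition give
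\begin{equation}\label{eq:bc}
 rF(0,t)=4\mu\dot r,\qquad u(1,t)=0 .
\end{equation}

We call $(r,\rho,u)$ a \emph{Lagrangian solution} on $[0,T]$ if the following
three conditions hold.
\begin{enumerate}
\item[(a)] $0\le r\in H^1(0,T)$, $0<\rho\in C((0,1]\times[0,T])$ and
$u\in C([0,T];L^2(0,1))$. The first three equations in \eqref{eq:lagrange}
hold, and $x(1,t)=R$.
\item[(b)] $\sup_t\int_0^1\rho^{\gamma-1}\dm+\int_0^T\!\int_0^1\nu VD^2\dm\dt<\infty$.
\item[(c)] The momentum equation $\xi_t=F_m-\xi^2$ and \eqref{eq:bc} hold in
the form
\begin{equation}\label{eq:weak}
 \Bigl[\int_0^1\chi\xi\dm+4\mu\chi(0)\log r\Bigr]_{t_1}^{t_2}
 =-\int_{t_1}^{t_2}\!\!\int_0^1(\chi'F+\chi\xi^2)\dm\dt .
\end{equation}
Here $\chi(m)$ is any Lipschitz function that is constant near $0$ and
vanishes at $1$. Either $r>0$ on $[t_1,t_2]$, or $\chi(0)=0$ and the
logarithmic term is omitted.
\end{enumerate}

Write $\ell(m)=\log(6/m)$, so that $\ell\ge1$ on $(0,2]$. The initial data are
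given by $r(0)=0$ and
\begin{equation}\label{eq:data}
 \rho_0=g(m)\,\ell(m)^p,\qquad \xi_0=\frac Am+h(m),\qquad
 p>\max\Bigl\{1,\frac1\beta\Bigr\},\qquad A>16\mu .
\end{equation}
The functions $g>0$ and $h$ are Lipschitz on $[0,1]$, with $h(1)=-A$ and
$2\int_0^1\rho_0^{-1}\dm=R^2$. Near the centre,
\[
 \rho_0\asymp\bigl|\log|y|\bigr|^{p},\qquad
 |\bu_0|\asymp|y|^{-1}\bigl|\log|y|\bigr|^{-p}.
\]
Thus $\inf\rho_0>0$, $\rho_0\in L^k$ for all finite $k$, $\bu_0\in L^2$ and
$E(0)<\infty$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:data}. There are $T,K>0$ and, for each $\eta\in[0,1]$, a
radial finite-energy weak solution $(\rho_\eta,\bu_\eta)$ of
\eqref{eq:system}--\eqref{eq:navier} on $(0,T)$ with these data. It is given by
a Lagrangian solution, with cavity radius $r_\eta$, and it has the following
properties.
\begin{enumerate}
\item[(i)] $\bu_\eta\in L^2(0,T;H_0^1)$, and $\rho_\eta\in L^\infty(0,T;L^k)$ for
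all $k<\infty$. Equality holds in \eqref{eq:energy} for every $t\in[0,T]$.
\item[(ii)] $\rho_\eta=0$ for $|y|<r_\eta(t)$, and $\rho_\eta\ge K^{-1}$ for
$|y|>r_\eta(t)$. If $\gamma>\beta$, then $\rho_\eta\le Kt^{-1/(\gamma-\beta)}$.
\item[(iii)] $r_0\equiv0$. If $\eta>0$, then $0<r_\eta(t)\le\eta t^2$ for
$0<t\le T$, and
\begin{equation}\label{eq:label}
 \lim_{t\downarrow0}r_\eta(t)
 \exp\Bigl(\frac1{8\pi\mu}\int_\Om\rho_\eta\bu_\eta\cdot\frac y{|y|^2}\dy\Bigr)=\eta .
\end{equation}
\end{enumerate}
In particular, no two of these solutions agree on any interval $(0,t)$.
\end{theorem}

\begin{theorem}[The logarithmic threshold]\label{thm:sharp}
Let $\beta>1$. If a Lagrangian solution satisfies $r(0)=0$ and
$\rho(m,0)\le C_0\,\ell(m)$, then $r\equiv0$.
\end{theorem}

The hypothesis on the density holds whenever $\rho_0(y)\le C\log(2R/|y|)$. No
condition beyond finite energy is placed on the initial velocity. So for
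$\beta>1$ the condition $p>1$ in \eqref{eq:data} is sharp for the opening of a
cavity.

\begin{remark}[Comparison with earlier results]
Vaigant and Kazhikhov~\cite{VK} proved global strong solvability for
$\beta>3$. The range $\beta>4/3$ is due to Huang and Li~\cite{HL} on the torus
and to Fan, Li and Li~\cite{FLL} under Navier slip. Fan, Jiang, Li and
L\"u~\cite{FJLL} reached $\beta>1$ in smooth bounded domains, for
$\rho_0\in W^{1,q}$, $q>2$, and $\bu_0\in H^1$. The case $\beta=1$ is treated in
\cite{FHL,LLY}.

These results suggest that the model might behave like the planar
incompressible equations, for which energy solutions are unique~\cite{LP}.
Uniqueness persists for incompressible flows with density bounded above and
below~\cite{HSWZ,Sk}. For planar compressible flows with bounded density, see
\cite{PV,Uniq}. Theorem~\ref{thm:main} shows that the energy class is not a
uniqueness class for \eqref{eq:system}, however large $\beta$ is. Neither
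radial symmetry nor the energy equality selects a solution.

In three dimensions, nonuniqueness of energy solutions is known for the
incompressible equations with force~\cite{ABC} and without
force~\cite{HWY,HQSZ}, and for the compressible equations~\cite{DK}. The
compressible solutions of \cite{HZ}, in dimension at least three, are not
required to satisfy an energy inequality. Ill-posedness for constant
viscosities in a no-slip disc is studied in \cite{Ill}. I know of no earlier
example of nonuniqueness for the Vaigant--Kazhikhov model.
\end{remark}

\begin{remark}[Admissible data]
The data \eqref{eq:data} approximate any smooth radial data $(\rho_*,\xi_*)$
with $\rho_*>0$ and $\xi_*(1)=0$. For small $d$, take $g=1$ on $[0,d]$,
$g=\rho_*\ell^{-p}$ on $[2d,1]$, and $g$ affine in between. Multiply $g$ by a
constant tending to one to restore the radius, and put
$\xi_0=\xi_*+A(1/m-1/d)_+$. The added velocity has kinetic energy
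$O(\ell(d)^{1-p})$. Hence $(\rho_0,\sqrt{\rho_0}\bu_0)$ converges in
$L^\gamma\times L^2$ as $d\to0$, and the data with nonunique evolution are dense
among radial finite-energy data.
\end{remark}

\begin{remark}[Method]
The momentum potential $\int_m^1\xi_0$ diverges as $m\to0$. The centre is
therefore under a tension $F$ whose time integral is infinite. The dense fluid
hardly yields to it, because its bulk viscosity is large. A vacuum obeys
$4\mu\dot r=F(0,t)\,r$, and this equation has a one-parameter family of
solutions issuing from $r=0$. The main task is to show that a small cavity does
not screen the tension. This is done with a weighted energy estimate and a
minimum principle for the momentum potential.

The identity linking that potential to the density goes back to Kazhikhov and
Shelukhin~\cite{KS} and is central in \cite{VK,FJLL}. Hoff~\cite{Hoff}
approximated radial flows by flows outside a small ball, and left open the
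possibility of a central vacuum. For central vacuum formation with
density-dependent viscosities in three dimensions, see \cite{LW}. Cavitation as
a source of nonuniqueness is known in elasticity, from Ball~\cite{Ball} and
Pericak-Spector and Spector~\cite{PS}.
\end{remark}

\begin{remark}[Cases not covered]
The solutions are constructed in a disc and on a short time interval.
Theorem~\ref{thm:sharp} excludes cavities but does not assert uniqueness for
$p\le1$. Sharpness is not proved for $\beta\le1$. The mechanism needs the
contrast between $\lambda(0)$ and $\lambda(\infty)$, so it does not apply to
constant viscosities. Global regularity for smooth data with $\beta<1$ is not
addressed.
\end{remark}

\section{A priori estimates}

Integrals without limits are taken over $0<m<1$. By \eqref{eq:data} we may fix
$q$ with $p(1-\beta)_+<q<p-1$. Then
\begin{equation}\label{eq:exponents}
 q_0:=q-p(1-\beta)_+>0,\qquad 1<\kappa:=\frac{p+1-q}2<p\beta .
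\end{equation}
For small $\eps>0$ and $0<\eta\le1$, regularize the data and insert a small
cavity:
\begin{equation}\label{eq:approx}
\begin{gathered}
 \xi_0^\eps=\frac A{m+\eps}+h+\frac{A\eps}{1+\eps},\qquad
 \psi_0^\eps(m)=\int_m^1\xi_0^\eps=A\ell(m+\eps)+O(1),\\
 r(0)=\eta\,e^{-\psi_0^\eps(0)/(4\mu)}\asymp\eta\,\eps^{A/(4\mu)},\qquad
 \rho_0^\eps=k\,g\,\ell(m+\eps)^p .
\end{gathered}
\end{equation}
The constant $k$ is chosen so that $x(1,0)=R$. It tends to one as $\eps\to0$,
uniformly in $\eta$. Note that $\xi_0^\eps(1)=0$.

A \emph{regular solution} of \eqref{eq:lagrange}--\eqref{eq:bc} on $[0,S]$ has
$r>0$, $\rho>0$ and
\[
 \rho,u\in C([0,S];H^1),\qquad u\in L^2(0,S;H^2),\qquad u_t\in L^2(0,S;L^2).
\]
For such a solution define
\[
 s=t+\eps,\qquad \delta=\eta s^2,\qquad
 \psi=\int_m^1\xi,\qquad N=\int_m^1\xi^2,
\]
and
\[
 \bar\rho(m,t)=
 \begin{cases}
 \ell(m+\eps)^p,&\gamma\le\beta,\\
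 \min\{\ell(m+\eps)^p,\ t^{-1/(\gamma-\beta)}\},&\gamma>\beta .
 \end{cases}
\]
For $t\le1$, the function $\bar\rho$ is nonincreasing in $m$, with
$1\le\bar\rho\le\ell(m)^p$ and $\bar\rho(m/2,t)\le2^p\bar\rho(m,t)$.

\begin{proposition}\label{prop:main}
There are $T,K,C>0$, depending only on $a,\mu,\beta,\gamma$ and the data
\eqref{eq:data}, with the following property. If $0<\eps\le T$, $0<\eta\le1$ and
$S\le T$, then every regular solution on $[0,S]$ with data \eqref{eq:approx}
satisfies
\begin{gather}
 K^{-1}\bar\rho\le\rho\le K\bar\rho,\qquad
 e^{-\ell(s)^{\kappa+1}}\le\frac r\eta\le s^2,\label{eq:boot}\\
 \int u^2\dm+\int_0^t\Bigl(\int\nu VD^2\dm+\dot r^2\Bigr)\mathrm dt'\le C,
 \label{eq:plain}\\
 \Bigl|4\mu\log\frac r\eta+\psi(0,t)\Bigr|\le C\ell(s)^{-q_0}.\label{eq:memory}
\end{gather}
\end{proposition}

The proof is a continuity argument. Until it is completed, assume that
\eqref{eq:boot} holds on $[0,S]$ for some $K\ge1$, and that $T\le1/8$. Constants
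may depend on $K$, but never on $\eps$, $\eta$, $S$ or $T$.

Let $\theta(\rho)=2\mu\log\rho+\rho^\beta/\beta$. By \eqref{eq:lagrange},
\begin{equation}\label{eq:theta}
 \theta(\rho)_t=-F-P,\qquad \xi_t=F_m-\xi^2 .
\end{equation}
Put $J(m,t)=\int_0^tF\,\mathrm dt'$, $b(t)=J(1,t)$ and $\Psi=\psi-b$. Integrating
the second identity over $(m,1)$ gives
\begin{equation}\label{eq:Psi}
 \Psi_t=-F-N .
\end{equation}
At $m=0$ we have $F=4\mu(\log r)_t$. The choice of $r(0)$ therefore yields
\begin{equation}\label{eq:cavity}
 4\mu\log\frac{r(t)}\eta=-\Psi(0,t)-\int_0^tN(0,t')\,\mathrm dt' .
\end{equation}

\subsection{A weighted energy estimate}

Assumption \eqref{eq:boot} and the properties of $\bar\rho$ imply
\begin{equation}\label{eq:geometry}
 r^2+cmV\le x^2\le r^2+CmV,\qquad c\,\ell(m)^{-p}\le V\le K,\qquad
 \ell(r)\le C\ell(\delta)^{\kappa+1}.
\end{equation}
Treating $m\le r^2$ and $m\ge r^2$ separately, we obtain
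\begin{equation}\label{eq:logs}
 \int\frac{\mathrm dm}{x^2}\le C\ell(r)^{p+1},\qquad
 r^2\int\frac{\mathrm dm}{x^4}\le C\ell(r)^{2p},\qquad
 \frac m{x^2}\le C\min\{\rho,\ell(r)^p\}.
\end{equation}
Separate the flow produced by the cavity from that produced by compression:
\begin{equation}\label{eq:split}
 xu=r\dot r+j,\qquad j=\int_0^mVD .
\end{equation}
If $H\ge0$ is nonincreasing, Hardy's inequality applied to $\sqrt H\,|VD|$ gives
$\int H(j/m)^2\le4\int H(VD)^2$. By \eqref{eq:boot}, $\nu\rho$ is comparable to a
nonincreasing function of $m$. Hence, for every nonincreasing $w>0$,
\begin{equation}\label{eq:hardy}
 \int w\nu\rho\Bigl(\frac jm\Bigr)^2\dm\le C\int w\nu VD^2\dm ,
\end{equation}
with $C$ independent of $w$.

For $0<\sigma\le1/2$ we use the weight
\[
 w=\Bigl(\frac q\sigma+\ell(m+\delta)\Bigr)^q
   \Bigl(1+\frac s{m+\delta}\Bigr)^\sigma,\qquad
 \cD=\int w\nu VD^2\dm+4\mu\,w(0,t)\,\dot r^2 .
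\]
Since $\delta$ increases with $t$, direct differentiation gives
\begin{equation}\label{eq:wderiv}
 0\le-w_m\le\frac{2\sigma w}{m+\delta},\qquad w_t\le\frac{\sigma w}{m+s}.
\end{equation}
Moreover $1\le w\le C_\sigma\ell(m)^q(1+s/m)^\sigma$. Since $s\ge\sqrt\delta$,
\begin{equation}\label{eq:wlower}
 w\ge c\,\delta^{-\sigma/2}\quad(m\le\delta),\qquad
 w\ge c\,\ell(m)^q\Bigl(1+\frac sm\Bigr)^\sigma\quad(m\ge\delta).
\end{equation}

\begin{lemma}\label{lem:energy}
There is $\sigma\in(0,1/2]$, depending only on $K$ and the data, such that
\begin{equation}\label{eq:weighted}
 \int wu^2\dm+\int_0^t\cD\,\mathrm dt'\le C .
\end{equation}
\end{lemma}

\begin{proof}
Multiply $u_t=xF_m$ by $wu$ and use \eqref{eq:bc}:
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\int wu^2+\cD
 =\frac12\int w_tu^2-\int w_mF\,xu+\int wPVD .
\]
In the following estimates $C$ does not depend on $\sigma$. By
\eqref{eq:geometry}--\eqref{eq:wderiv} and $r^2\ell(r)^{p+1}\le Cr\le Cs$,
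\[
 \int w_tu^2\le C\sigma\Bigl[\int w\rho\Bigl(\frac jm\Bigr)^2
   +w(0,t)\,\dot r^2\,\frac{r^2}s\int\frac{\mathrm dm}{x^2}\Bigr]\le C\sigma\cD .
\]
Because $r\le\delta$,
\[
 r^2\int\frac{\nu\rho}{(m+\delta)^2}
 \le C\delta^2\int\frac{\ell(m)^{p(1+\beta)}}{(m+\delta)^2}
 \le C\delta\,\ell(\delta)^{p(1+\beta)}\le C .
\]
Together with \eqref{eq:split} and \eqref{eq:hardy}, this gives
$\int w\nu\rho\,(xu)^2(m+\delta)^{-2}\le C\cD$. Let $\Pi=\int wVP^2/\nu$. The
upper bounds for $w$, $V$ and $\rho$ give $\Pi\le C_\sigma$. Therefore
\[
 \Bigl|\int w_mF\,xu\Bigr|
 \le C\sigma\Bigl(\int\frac{wVF^2}\nu\Bigr)^{1/2}\cD^{1/2}
 \le C\sigma(\cD+\Pi),\qquad
 \Bigl|\int wPVD\Bigr|\le\frac\cD4+\Pi .
\]
For small $\sigma$ we conclude that
$\frac{\mathrm d}{\mathrm dt}\int wu^2+\cD\le C_\sigma$.

It remains to bound the initial value. We have
\begin{equation}\label{eq:u0}
 u(m,0)^2\le C\,\frac{r(0)^2+m\,\ell(m+\eps)^{-p}}{(m+\eps)^2}.
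\end{equation}
The term with $r(0)^2\le\eps^4$ contributes at most $C_\sigma\eps^2$. The other
term contributes at most $C_\sigma\ell(\eps)^{q-p}$ on $(0,\eps)$, and at most
$C_\sigma\int\ell^{q-p}\,\mathrm dm/m$ on $(\eps,1)$. The last integral is finite
because $p-q>1$.
\end{proof}

From now on $\sigma$ is fixed, and constants may depend on it.

\subsection{The momentum potential}

\begin{lemma}\label{lem:potential}
For $0\le t\le S$ and $0<m_0\le1/2$,
\begin{gather}
 |\psi(m,t)|\le C\ell(m+s)^\kappa,\label{eq:psiupper}\\
 \int_0^tN(0,t')\,\mathrm dt'\le C\ell(s)^{-q_0},\label{eq:convective}\\
 |J(m,t)|\le C_{m_0}t^{1/4}\qquad(m_0\le m\le1).\label{eq:outer}
\end{gather}
In particular, $|b(t)|\le Ct^{1/4}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:energy}, $\psi(m,t)^2\le C\int_m^1(wx^2)^{-1}$. Use
\eqref{eq:geometry}, \eqref{eq:logs} and \eqref{eq:wlower} on three ranges:
\begin{gather*}
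 \int_0^\delta\frac1{wx^2}\le C\delta^{\sigma/2}\ell(r)^{p+1}\le C,\qquad
 \int_\delta^s\frac1{wx^2}
 \le C\int_0^s\ell(m')^{p-q}\Bigl(\frac{m'}s\Bigr)^\sigma\frac{\mathrm dm'}{m'}
 \le C\ell(s)^{p-q},\\
 \int_{\max\{m,s\}}^1\frac1{wx^2}\le C\ell(m+s)^{p-q+1}.
\end{gather*}
The first two ranges occur only when $m<s$. This proves \eqref{eq:psiupper}.

For \eqref{eq:convective}, fix $t_1\le S$ and put $m_1=\sqrt{t_1+\eps}$. Then
$\delta\le m_1$ for $t\le t_1$. By \eqref{eq:split},
\[
 \xi^2\le\frac{2r^2\dot r^2}{x^4}+2\Bigl(\frac m{x^2}\Bigr)^2\Bigl(\frac jm\Bigr)^2 .
\]
By \eqref{eq:geometry}, $\ell(r)^{2p}\le C\delta^{-\sigma/4}$. So \eqref{eq:logs}
and \eqref{eq:wlower} bound the integral of the first term by
$C\delta^{\sigma/4}\cD$. They also give
\[
 \Bigl(\frac m{x^2}\Bigr)^2\le C\delta^{\sigma/4}\,w\nu\rho\qquad(m\le\delta).
\]
Since $\rho/\nu\le C\ell(m)^{p(1-\beta)_+}$, we have
\[
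 \Bigl(\frac m{x^2}\Bigr)^2\le C\rho^2\le C\ell(m_1)^{-q_0}\,w\nu\rho
 \qquad(\delta\le m\le m_1).
\]
For $m\ge m_1$ use $\xi^2\le C\ell(m_1)^pm_1^{-1}u^2$. Now \eqref{eq:hardy} and
\eqref{eq:weighted} yield
\[
 N(0,t)\le C\bigl(\delta^{\sigma/4}+\ell(m_1)^{-q_0}\bigr)\cD+C\ell(m_1)^pm_1^{-1}.
\]
Integration over $(0,t_1)$, with $t_1\le m_1^2$, proves \eqref{eq:convective}.

On $[m_0,1]$ the functions $x,\rho,V$ are bounded above and below. Thus
\eqref{eq:weighted} gives $\|J(t)\|_{L^2(m_0,1)}\le C_{m_0}\sqrt t$. In the
identity
\[
 J_m=\xi-\xi_0^\eps+\int_0^t\xi^2\,\mathrm dt',
\]
the difference $\xi-\xi_0^\eps$ is bounded in $L^2(m_0,1)$, and the last term is
$O(t)$ in $L^1(m_0,1)$. Comparing $J(m,t)$ with its mean over an interval of
length $\sqrt t/2$ containing $m$ proves \eqref{eq:outer}.
\end{proof}

The next lemma shows that the tension survives in the presence of the cavity.

\begin{lemma}\label{lem:lower}
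For $0\le t\le S$,
\begin{equation}\label{eq:psilower}
 \Psi(0,t)\ge\frac A2\log\frac1s-C .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Psi_m=-\xi$, $D=\rho(x^2\xi)_m$ and $P\ge0$. So \eqref{eq:Psi} and
\eqref{eq:bc} give
\begin{equation}\label{eq:parabolic}
\begin{aligned}
 &\Psi_t\ge\nu\rho\,(x^2\Psi_m)_m-N(0,t)&&(0<m<1),\\
 &\Psi_t=4\mu\Psi_m-N(0,t)&&(m=0),\\
 &\Psi_m=0&&(m=1).
\end{aligned}
\end{equation}
Fix $t_1\le S$, and put $m_1=\sqrt{t_1+\eps}\le1/2$. Choose a nonincreasing
$\phi\in C^2[0,1]$ that is constant on $[0,m_1]$, equals $A\log(1/m)$ on
$[2m_1,1]$, and satisfies $m|\phi'|+m^2|\phi''|\le C$. Since $\eps\le m_1$,
\eqref{eq:approx} gives $\Psi(m,0)\ge\phi(m)-C$.

For $m\ge m_1$ and $t\le t_1$, \eqref{eq:geometry} gives
$\rho x^2\le\rho r^2+Cm\le Cm$. As $\phi'=0$ on $[0,m_1]$, it follows that
\[
 |\nu\rho\,(x^2\phi')_m|=|\nu\rho x^2\phi''+2\nu\phi'|
 \le C\ell(m_1)^{p\beta}m_1^{-1}\qquad(0\le m\le1).
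\]

Let $Y(t)=\min_m(\Psi-\phi)$. For a regular solution,
$\Psi\in H^1(0,S;C[0,1])$, and $\Psi(\cdot,t)\in C^2[0,1]$ for almost every $t$.
Hence $Y$ is absolutely continuous, and for almost every $t$ its derivative
equals $\Psi_t$ at a minimum point. There are three cases.
\begin{itemize}
\item The minimum is not at $m=1$, because $(\Psi-\phi)_m=A>0$ there.
\item At a minimum at $m=0$ we have $\Psi_m\ge0$.
\item At an interior minimum we have $(x^2(\Psi-\phi)_m)_m\ge0$.
\end{itemize}
Thus \eqref{eq:parabolic} gives
\[
 Y'\ge-N(0,t)-C\ell(m_1)^{p\beta}m_1^{-1}.
\]
By \eqref{eq:convective} and $t_1\le m_1^2$, we get $Y(t_1)\ge-C$. Since
$\phi(0)\ge A\log(1/(2m_1))$, this is \eqref{eq:psilower}.
\end{proof}

\subsection{Bounds for the cavity and the density}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Insert Lemmas~\ref{lem:potential} and \ref{lem:lower} in \eqref{eq:cavity}. This
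gives
\[
 e^{-C\ell(s)^\kappa}\le\frac r\eta\le Cs^{A/(8\mu)} .
\]
Since $A>16\mu$ and $s\le2T$, both bounds on $r$ in \eqref{eq:boot} hold strictly
once $T$ is small.

For the density, set
\[
 Z=\theta(\rho)-\Psi-\int_0^tN\,\mathrm dt'.
\]
Then $Z_t=-P$ by \eqref{eq:theta} and \eqref{eq:Psi}. Lemma~\ref{lem:potential}
gives
\[
 \Bigl|Z-\frac{\rho^\beta}\beta\Bigr|\le2\mu|\log\rho|+C\ell(m+s)^\kappa .
\]
On the other hand, $\rho^\beta\ge K^{-\beta}\bar\rho^\beta$. Recall that
$\kappa<p\beta$ and $\ell(m+s)\le\min\{\ell(m+\eps),\ell(t)\}$. So there is
$m_0$, depending on $K$, such that for small $T$
\[
 1\le\frac{\rho^\beta}{2\beta}\le Z\le\frac{2\rho^\beta}\beta\qquad(m\le m_0).
\]
Consequently
\[
 c_1Z^{\gamma/\beta}\le-Z_t\le c_2Z^{\gamma/\beta}\qquad(m\le m_0),
\]
where $c_1,c_2>0$ depend only on $a,\beta,\gamma$. If $\gamma\le\beta$, then
$e^{-c_2}Z(m,0)\le Z\le Z(m,0)$. If $\gamma>\beta$, then
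\[
 Z^{1-\gamma/\beta}\asymp Z(m,0)^{1-\gamma/\beta}+t .
\]
In both cases
\begin{equation}\label{eq:K1}
 K_1^{-1}\bar\rho\le\rho\le K_1\bar\rho
\end{equation}
for $m\le m_0$. The constant $K_1$ depends only on $a,\beta,\gamma$, $\min g$ and
$\max g$, and not on $K$.

For $m\ge m_0$, \eqref{eq:theta} and \eqref{eq:outer} give
$|\theta(\rho)-\theta(\rho_0^\eps)|\le C_{m_0}t^{1/4}$. For small $T$ we then have
$\frac12\rho_0^\eps\le\rho\le2\rho_0^\eps$ and $\bar\rho=\ell(m+\eps)^p$ there. So
\eqref{eq:K1} holds for all $m$, after enlarging $K_1$ independently of $K$.

Now choose $K=2K_1$, and then $\sigma$, $m_0$ and $T$ in this order. The
inequalities \eqref{eq:boot} are strict at $t=0$ by \eqref{eq:approx}. We have
just shown that they remain strict as long as they hold. By continuity they
hold on $[0,S]$. Finally, \eqref{eq:plain} follows from \eqref{eq:weighted},
and \eqref{eq:memory} follows from \eqref{eq:cavity} and
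Lemma~\ref{lem:potential}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Approximate solutions and continuation}

For the data \eqref{eq:approx}, the problem
\eqref{eq:lagrange}--\eqref{eq:bc} is a nondegenerate one-dimensional system,
and the usual contraction argument gives a local regular solution
(cf.~\cite{KS,AKM}). Given a velocity in $L^\infty H^1\cap L^2H^2$, time
integration determines $x$ and $V$. For a short time these stay close to their
initial values in $H^2$ and $H^1$. The new velocity solves a linear uniformly
parabolic equation, with a Robin condition at $m=0$ and a Dirichlet condition
at $m=1$. The existence time depends only on $\|(\rho,u)\|_{H^1}$ and on
positive lower bounds for $r$ and $\rho$.

For fixed $\eps$ and $\eta$, \eqref{eq:boot} bounds $r$, $\rho$ and their
reciprocals. In the rest of this paragraph constants depend on these bounds.
Testing the momentum equation by $u_t$ and using
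$(xu_t)_m=(VD)_t-(u^2)_m$ gives
\[
 \int u_t^2+\frac{\mathrm d}{\mathrm dt}
 \Bigl[\int\Bigl(\frac12\nu VD^2-PVD\Bigr)+2\mu\dot r^2\Bigr]
 \le C\int\bigl(|D|^3+D^2+|Fuu_m|\bigr).
\]
Since $\|F\|_\infty\le C(\|F\|_2+\|u_t\|_2)$, the right side is at most
$\frac12\|u_t\|_2^2+C(1+\|D\|_2^2+\dot r^2)^2$. Gronwall's inequality and
\eqref{eq:plain} bound $u$ in $L^\infty H^1$ and $u_t$ in $L^2L^2$. The identity
$\partial_t\theta(\rho)_m=-u_t/x-P_m$ then bounds $\rho$ in $L^\infty H^1$. Hence
the regular solution exists on all of $[0,T]$. It satisfies
\begin{equation}\label{eq:lagenergy}
 \Bigl[\int\Bigl(\frac{u^2}2+\frac{PV}{\gamma-1}\Bigr)\dm\Bigr]_0^t
 +\int_0^t\Bigl(\int\nu VD^2\dm+4\mu\dot r^2\Bigr)\mathrm dt'=0 .
\end{equation}

\subsection{Passage to the limit}

To obtain the solution with label $\eta\in(0,1]$, fix $\eta$ and let
$\eps\to0$. To obtain the solution with label $0$, take $\eta=\eps\to0$. In both
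cases \eqref{eq:u0} and dominated convergence show that $u(\cdot,0)\to u_0$ in
$L^2(0,1)$, and that the initial energies converge.

By \eqref{eq:split} and $\int_0^mV\le x^2/2$,
\begin{equation}\label{eq:usup}
 \|u\|_\infty^2\le C\Bigl(\dot r^2+\int VD^2\Bigr).
\end{equation}
So $u$ is bounded in $L^2L^\infty$. Fix $m_0>0$. From \eqref{eq:theta},
\[
 \theta(\rho)_m=\theta(\rho_0^\eps)_m-\xi+\xi_0^\eps
   -\int_0^t(\xi^2+P_m)\,\mathrm dt' .
\]
Gronwall's inequality bounds $\rho$ in $L^\infty H^1(m_0,1)$. On the same
interval, $\rho_t$ is bounded in $L^2L^2$, $u$ in $L^2H^1$, and
$u_t=(xF)_m-VF/x$ in $L^2H^{-1}$. By the Aubin--Lions lemma and a diagonal
argument, a subsequence has the following properties.
\begin{itemize}
\item $\rho$ converges locally uniformly on $(0,1]\times[0,T]$.
\item $r$ and $x$ converge uniformly, and $\dot r$ converges weakly in $L^2$.
\item $u$ converges strongly in $L^2((0,1)\times(0,T))$. It also converges
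weakly in $L^2(0,1)$ for each $t$, to a weakly continuous limit.
\item $\sqrt{\nu V}D$ converges weakly in $L^2$.
\end{itemize}
The limit satisfies the first three equations of \eqref{eq:lagrange}. It obeys
\eqref{eq:boot} with $\eps=0$, where $r\equiv0$ for the label $0$. The functions
$\nu$, $\rho$, $V$ and $P$ are dominated by a fixed power of $\ell(m)$. Hence $F$
and $FV$ converge weakly in $L^1$, and \eqref{eq:weak} passes to the limit.

Define $\rho_\eta$ and $\bu_\eta=u\,y/|y|$ on $|y|=x(m,t)$ by the limit
functions. On $|y|<r(t)$ put $\rho_\eta=0$ and $\bu_\eta=\dot r\,y/r$. By
\eqref{eq:split}, $\diver\bu_\eta\in L^2L^2$. Since $\bu_\eta$ is radial and
vanishes on $\partial\Om$, it belongs to $L^2H_0^1$. Also
$\int_\Om\rho_\eta^k\dy=2\pi\int\rho^{k-1}\dm$ is bounded for each $k$. The
continuity equation follows from $x_t=u$. It holds in the renormalized sense
by the DiPerna--Lions lemma~\cite{DL}, which applies because
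$\rho_\eta\in L^2L^2$ and $\bu_\eta\in L^2H_0^1$.

Let $\varphi$ be a smooth test field, tangent to $\partial\Om$ and vanishing at
$t=T$. Let $\zeta(x,t)$ be the mean of its radial component over $|y|=x$. Then
$\zeta$ is smooth on $[0,R]$ and vanishes at both ends. Since $\bu_\eta$ is curl
free and vanishes on $\partial\Om$,
\[
 \int_\Om\mathbb D\bu_\eta:\mathbb D\varphi=\int_\Om\diver\bu_\eta\diver\varphi ,
\]
and the friction term is zero. The weak momentum equation in $\Om$ is therefore
\begin{equation}\label{eq:eulerweak}
\begin{aligned}
 \int_0^T\!\!\int\Bigl[u\zeta_t+u^2\zeta_x-FV\Bigl(\zeta_x+\frac\zeta x\Bigr)\Bigr]
 \dm\dt-4\mu\int_0^T\dot r\,\zeta(r,t)\dt&\\
 +\int u_0\,\zeta(x(m,0),0)\dm&=0 .
\end{aligned}
\end{equation}
The middle term is the stress in the vacuum. For the approximations,
\eqref{eq:eulerweak} follows by multiplying $u_t=xF_m$ by $\zeta(x(m,t),t)$ and
using \eqref{eq:bc}. The function $\zeta_x+\zeta/x$ is continuous up to $x=0$, so
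the convergences above give \eqref{eq:eulerweak} in the limit.

\subsection{Energy equality}

By lower semicontinuity, the limit satisfies \eqref{eq:lagenergy} with $\le$ in
place of equality. The internal energy is continuous in time by dominated
convergence. Together with the weak continuity of $u$, this gives
$u(t)\to u_0$ strongly in $L^2(0,1)$ as $t\downarrow0$.

Fix $t_1>0$. Let $\cV$ be the Hilbert space of functions $\zeta(m)$ with
$\zeta(1)=0$ and
\[
 \|\zeta\|_\cV^2=\int\nu\Bigl(\rho x^2\zeta_m^2+\frac{V\zeta^2}{x^2}\Bigr)\dm<\infty,
\]
where the coefficients are taken at time $t_1$. By \eqref{eq:boot} and
\eqref{eq:geometry}, the other times in $[t_1,T]$ give uniformly equivalent
norms.

If $\eta>0$, then $x$ is bounded below on $[t_1,T]$. Thus $\cV\subset H^1$, and
Lipschitz functions are dense in $\cV$, by truncation of $\zeta_m$. If $\eta=0$,
then $\|\zeta\|_\cV^2\asymp\int\nu(m\zeta_m^2+\zeta^2/m)$. A cutoff at the origin
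shows that Lipschitz functions vanishing near $0$ are dense. For these test
functions, passage to the limit gives
\begin{equation}\label{eq:dual}
 \frac{\mathrm d}{\mathrm dt}\int u\zeta\dm
 =-\int F(x\zeta)_m\dm-4\mu\dot r\,\zeta(0),
\end{equation}
the last term being absent for $\eta=0$. The right side is at most
$C(\int VF^2/\nu+\dot r^2)^{1/2}\|\zeta\|_\cV$. So $u_t\in L^2(t_1,T;\cV')$.

Next, $xu_m=V(D-\xi)$, so
$\|u\|_\cV^2\le C\int\nu V(D^2+\xi^2)$. The integral of $\nu V\xi^2$ is controlled
by \eqref{eq:usup} if $\eta>0$, and by \eqref{eq:geometry} and \eqref{eq:hardy}
if $\eta=0$. Thus $u\in L^2(t_1,T;\cV)$.

The Lions--Magenes lemma \cite[Ch.~III, Lemma~1.2]{Temam} states that such a
function is continuous in $L^2$ and satisfies
$\frac{\mathrm d}{\mathrm dt}\|u\|_2^2=2\langle u_t,u\rangle$. Hence
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\int u^2=-\int FVD-4\mu\dot r^2 .
\]
Add $\frac{\mathrm d}{\mathrm dt}\int PV/(\gamma-1)=-\int PVD$, integrate from
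$t_1$, and let $t_1\downarrow0$. This gives \eqref{eq:lagenergy} for the limit.
Multiplied by $2\pi$, it is equality in \eqref{eq:energy}. We have also shown
that $u\in C([0,T];L^2)$, so the limit is a Lagrangian solution.

\subsection{Nonuniqueness}

The bounds in (ii) and (iii) follow from \eqref{eq:boot}. Let $\eta>0$ and
$t>0$. Then $1/x$ converges uniformly and $u(t)$ converges weakly, so
$\psi(0,t)$ converges. Its limit is
\[
 \int\frac ux\dm=\frac1{2\pi}\int_\Om\rho_\eta\bu_\eta\cdot\frac y{|y|^2}\dy .
\]
Thus \eqref{eq:memory} holds for the limit with $s=t$, and \eqref{eq:label}
follows. By (ii), the density determines $r_\eta$. So the restriction of the
solution to any interval $(0,t)$ determines $\eta$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{The logarithmic threshold}

We prove Theorem~\ref{thm:sharp}. Constants may now depend on the solution. Let
$\chi_1=\min\{1,2-2m\}$. The identity $\|\nabla\bu\|_2=\|\diver\bu\|_2$ for radial
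fields vanishing on $\partial\Om$, together with (a) and (b), gives
\begin{equation}\label{eq:basic4}
 \sup_t\int u^2\dm+\int_0^T\!\!\int V\xi^2\dm\dt
 +\int_0^T\!\!\int_{1/2}^1|F|\dm\dt\le C .
\end{equation}

\subsection{Propagation of the density bound}

Let $\rho^*(m)$ be the larger of $2$ and the maximum of $\rho$ on
$[m,1]\times[0,T]$. It is finite by (a). H\"older's inequality gives
\[
 m\le\Bigl(\int\rho^{\gamma-1}\Bigr)^{1/\gamma}
 \Bigl(\frac{x^2}2\Bigr)^{1-1/\gamma},
\]
so $\log(R/x)\le C\ell(m)$. Since $\mathrm dm=\rho x\,\mathrm dx$,
\eqref{eq:basic4} implies
\begin{equation}\label{eq:tail}
 \int_m^1|\xi|\le C\Bigl(\int_m^1\frac1{x^2}\Bigr)^{1/2}
 \le C\sqrt{\rho^*(m)\ell(m)},\qquad
 \int_0^T\!\!\int_m^1\xi^2\le C\rho^*(m).
\end{equation}

For $m<1/2$, apply \eqref{eq:weak} to Lipschitz approximations of
$\chi_1\mathbf 1_{(m,1)}$, and use $\theta(\rho)_t=-F-P$. Since $\rho$ is
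continuous, we obtain
\[
 \bigl[\theta(\rho(m,\cdot))\bigr]_0^t+\int_0^tP\,\mathrm dt'
 =\Bigl[\int_m^1\chi_1\xi\Bigr]_0^t+\int_0^t\!\!\int_m^1\chi_1\xi^2
   -2\int_0^t\!\!\int_{1/2}^1F .
\]
Discard the pressure, use \eqref{eq:tail}, and take the maximum over
$[m,1/2]\times[0,T]$. As $\rho$ is bounded on $[1/2,1]\times[0,T]$, this gives
\[
 \rho^*(m)^\beta\le C\Bigl(\ell(m)^\beta+\sqrt{\rho^*(m)\ell(m)}+\rho^*(m)\Bigr).
\]
Because $\beta>1$, we conclude that $\rho(m,t)\le C\ell(m)$ on
$(0,1]\times[0,T]$.

\subsection{Absence of cavities}

Suppose that $r(t_2)>0$ for some $t_2$, and let $t_1<t_2$ be the last zero of
$r$ before $t_2$. For $t_1<t<t_2$, use \eqref{eq:weak} on $[t,t_2]$ with
$\chi=\chi_1$. The term $\chi_1\xi^2$ has a favourable sign, so
\begin{equation}\label{eq:needed}
 4\mu\log\frac1{r(t)}\le\int|\xi(m,t)|\dm+C ,
\end{equation}
with $C$ independent of $t$.

The density bound gives $x^2\ge r^2+cm/\ell(m)$. Hence
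$\int x^{-2}\dm\le C_1^2\ell(r)^2$ when $r\le1$. For every $m_0\in(0,1)$, it follows
that
\[
 \int|\xi|\dm\le C_1\|u(t)\|_{L^2(0,m_0)}\,\ell(r(t))+C_{m_0}.
\]
The set $\{u(t):0\le t\le T\}$ is compact in $L^2(0,1)$. We may therefore fix
$m_0$ so that $C_1\|u(t)\|_{L^2(0,m_0)}\le2\mu$ for all $t$. Then
\eqref{eq:needed} bounds $\log(1/r(t))$ as $t\downarrow t_1$. This contradicts
$r(t_1)=0$ and proves Theorem~\ref{thm:sharp}.\qed

\end{document}
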